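\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\class}{\mathfrak{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ISA}{\mathrm{ISA}}

\title{Simple Lifting and Separation for Proof Systems\\ over Structured Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz and Micun recently introduced proof systems whose lines are sentential decision diagrams (SDDs) or deterministic structured DNNF circuits (d-SDNNFs). They proved a sat-to-unsat lifting theorem and deduced that, without weakening, these systems have quasipolynomially shorter refutations than systems based on ordered binary decision diagrams (OBDDs).

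We give short proofs of both results. The idea is to examine the first line of a refutation that has collected a prescribed set of clauses, instead of the last line. This removes the case distinctions from the proof of the lifting theorem. It also gives a direct proof of the separation that needs neither that theorem nor treewidth, and that improves the OBDD lower bound from $n^{\Omega(\log n)}$ to $2^{\Omega(n/\log n)}$.
\end{abstract}

\section{Introduction}

In the proof systems of Atserias, Kolaitis, and Vardi \cite{AKV}, a CNF is refuted by combining OBDDs for its clauses until the constant $\bot$ appears. Knowledge compilation offers more succinct formats that still support conjunction, notably SDDs \cite{Darwiche} and d-SDNNFs \cite{PD}. Berkholz and Micun \cite{BM} built proof systems on these formats and showed that the gain in succinctness carries over to refutations. They exhibit $n$-variable CNFs of size $O(n^2)$ that have polynomial SDD refutations using only joins ($\land$), but need OBDD refutations of size $n^{\Omega(\log n)}$ even if reordering ($r$) is allowed \cite[Section~5.1]{BM}.

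Their main tool is a lifting theorem \cite[Section~4]{BM}. It assigns to a CNF $\phi$ an unsatisfiable CNF $\Z(\phi)$ and, if $\phi$ has short clauses and few occurrences per variable, turns a small refutation of $\Z(\phi)$ into a small representation of $\phi$. Like earlier lower bounds by Itsykson et al.\ \cite{IKRS} and by de Colnet and Mengel \cite{dCM}, the proof looks at the last join of the refutation. Each premise of this join misses some clause, but the clause can be of any kind. One therefore needs five cases to show that $\Z(\phi)$ is minimally unsatisfiable and five more to choose a restriction. The separation then combines the lifting theorem with Razgon's lower bound for CNFs of small treewidth \cite{Razgon}, Darwiche's treewidth upper bound for SDDs \cite{Darwiche}, and a theorem that converts compilations into refutations.

\paragraph{Technical contributions}
We look at a different join: the first one that completes a set of clauses of our choice (Lemma~\ref{lem:first}). We then know which kind of clause its premises miss. This has two applications.
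\begin{itemize}
\item The lifting theorem follows from a single kind of restriction, with the same formula $\Z(\phi)$ and the same bound as in \cite{BM} (Theorem~\ref{thm:lift}).
\item The separation follows directly, for a formula that consists of two copies of a decision tree and one further variable (Theorem~\ref{thm:sep}). The lower bound becomes $2^{\Omega(n/\log n)}$, which gives the exponential separation left open in \cite{BM}.
\end{itemize}
The two applications are independent of each other. They use only the textbook operations listed in Lemma~\ref{lem:basic}.

\paragraph{Ideas from earlier work}
The restriction in the proof of Theorem~\ref{thm:lift} and the final conjunction with the clauses it destroys come from the first of the five cases in \cite{BM}. Our point is that the other cases can be avoided. Choosing a line at which a proof crosses a threshold is a familiar device in proof complexity (see e.g.\ \cite{BW}), and keeping two hard parts so that one survives a restriction appears in \cite{dCM}. Our decision tree computes the indirect storage access function. Its OBDD lower bound is due to Breitbart, Hunt, and Rosenkrantz \cite{BHR}, and we include the short proof. Bova and Szeider \cite{BS} showed that this function has small SDDs. The shape of the vtree in Lemma~\ref{lem:upper} is taken from Bova \cite{Bova}.

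\section{Preliminaries}

\paragraph{Boolean functions}
A \emph{clause} is a disjunction and a \emph{term} is a conjunction of literals over distinct variables. We treat a CNF as a set of clauses; its size is its total number of literals. In a \emph{$(k,\Delta)$-CNF}, clauses have at most $k$ literals and variables occur in at most $\Delta$ clauses. We write $f|_\rho$ for the restriction of $f$ by a partial assignment $\rho$. Logarithms are binary.

\paragraph{Decision trees}
Our decision trees never query a variable twice on a path. We identify each leaf with the term that describes the path to it. Thus every leaf is satisfiable, and every assignment satisfies exactly one leaf.

\paragraph{Representation formats}
An \emph{OBDD} is a branching program that tests variables according to a fixed linear order. Its size is its number of nodes. A \emph{vtree} is a rooted full binary tree whose leaves are distinct variables. It is \emph{right-linear} if every left child is a leaf.

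An \emph{SDD} respecting a vtree $T$ is a constant, a literal over a variable of $T$, or a set of pairs $\{(F_1,G_1),\dots,(F_g,G_g)\}$ attached to an inner node $v$ of $T$. Here the $F_i$ and the $G_i$ are SDDs respecting the left and the right subtree of $v$, respectively, each $F_i$ is satisfiable, and every assignment satisfies exactly one $F_i$. The set computes $\bigvee_i(F_i\land G_i)$. As in \cite{BM}, the $G_i$ need not be distinct.

A \emph{d-SDNNF} respecting $T$ is a circuit of binary $\land$- and $\lor$-gates over literals and constants with two properties \cite{PD}. The inputs of an $\lor$-gate have no common model. For each $\land$-gate there is a node of $T$ whose left and right subtrees contain the variables of the first and the second input, respectively. We regard SDDs as d-SDNNFs and measure both by their number of gates.

Throughout, $\class\in\{\text{OBDD},\text{SDD},\text{d-SDNNF}\}$, and \emph{structure} means order or vtree, as appropriate. A structure may contain variables that a representation does not mention.

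\begin{lemma}[standard; see \cite{Wegener,PD,Darwiche,VD}]\label{lem:basic}
For $\class$-representations respecting any fixed structure, the following hold.
\begin{enumerate}
\item Every restriction of $D$ has a representation of size at most $|D|$.
\item $D\land D'$ has a representation of size $O(|D|\cdot|D'|)$.
\item Every function of $N$ variables has a representation of size $O(2^N)$.
\end{enumerate}
\end{lemma}

The third item just expands the truth table. For a vtree, ignore the irrelevant leaves, take all assignments to the left subtree as the $F_i$, and recurse on the right. The terms describing these assignments and their negations can be built bottom-up with $O(2^N)$ gates in total.

\section{Proof systems based on structured representations}

A \emph{$\class(\land,r)$-refutation} of a CNF $\Psi$ is a sequence of lines, the last of which computes $\bot$. Each line is a $\class$-representation together with a structure that it respects, and is obtained by one of these rules:

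\smallskip
\begin{tabular}{rl}
\textbf{init} & it computes a clause of $\Psi$;\\
\textbf{join ($\land$)} & it computes the conjunction of two earlier lines,\\
& and all three have the same structure;\\
\textbf{reordering ($r$)} & it computes the same function as an earlier line.
\end{tabular}
\smallskip

\noindent
The size of a refutation is the total size of its lines. A $\class(\land)$-refutation uses no reordering.

Every line computes a subset of $\Psi$, its \emph{clause set}: init produces a single clause, join takes the union, and reordering changes nothing. We write $D_P$ for a line with clause set $P$.

\begin{lemma}\label{lem:first}
Designate some subsets of a CNF $\Psi$, each with at least two clauses, as \emph{targets}. Call $P\subseteq\Psi$ \emph{complete} if it includes a target, and suppose that every incomplete $P$ is satisfiable. Then every $\class(\land,r)$-refutation of $\Psi$ has lines $D_P,D_Q$ with the same structure such that $P$ and $Q$ are incomplete and $P\cup Q$ is complete.
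\end{lemma}

\begin{proof}
The clause set of the last line is unsatisfiable and hence complete. The first line with a complete clause set cannot come from init or from reordering. So it is a join, and we take its premises.
\end{proof}

\section{Lifting from satisfiable CNFs}

\begin{definition}[\cite{BM}]
Let $\phi=C_1\land\dots\land C_m$, and let $y_1,\dots,y_m,z_1,\dots,z_{m+1}$ be new variables. The CNF $\Z(\phi)$ consists of the \emph{main clauses} $M_i=C_i\lor y_i$ for $i\in[m]$ and the \emph{chain clauses}
\[
z_1,\qquad \neg z_{m+1},\qquad \neg\lambda\lor\neg z_i\lor z_{i+1}\quad(i\in[m],\ \lambda\in M_i).
\]
\end{definition}

Since $M_i$ and its chain clauses imply $z_i\to z_{i+1}$, the formula $\Z(\phi)$ is unsatisfiable.

\begin{theorem}\label{thm:lift}
Let $\phi$ be an $n$-variable $(k,\Delta)$-CNF. If $\Z(\phi)$ has a $\class(\land,r)$-refutation of size $t$, then $\phi$ has a $\class$-representation of size $O(t^2\cdot 2^{2k^2\Delta})$ that respects the structure of one of its lines. For $\Delta=\log n$, the size is $O(t^2\cdot n^{2k^2})$.
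\end{theorem}

\begin{proof}
If $m\le1$, use Lemma~\ref{lem:basic}(3). Otherwise, for $\ell\in[m]$ let $\alpha_\ell$ be the partial assignment that falsifies $M_\ell$ and sets $z_i=1$ for $i\le\ell$ and $z_i=0$ for $i>\ell$. It satisfies every chain clause: the unit clauses hold, $z_i\to z_{i+1}$ holds for $i\ne\ell$, and every $\lambda\in M_\ell$ is false.

Setting also $y_i=1$ for all $i\neq\ell$ satisfies $\Z(\phi)\setminus\{M_\ell\}$. Hence Lemma~\ref{lem:first} applies with the single target $\{M_1,\dots,M_m\}$. We obtain lines $D_P,D_Q$ with the same structure and indices $p,q$ such that $M_p\notin P$, $M_q\notin Q$, and every main clause lies in $P\cup Q$.

Let $I_\ell$ consist of $\ell$ and all $i$ such that $C_i$ shares a variable with $C_\ell$. Extend $\alpha_\ell$ to $\rho_\ell$ by setting $y_i=1$ for $i\in I_\ell\setminus\{\ell\}$ and $y_i=0$ for $i\notin I_\ell$. This satisfies $M_i$ in the first case and turns it into $C_i$ in the second. As $M_p\notin P$ and $M_q\notin Q$, we get
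\begin{equation}\label{eq:restr}
D_P|_{\rho_p}\equiv\bigwedge_{M_i\in P,\ i\notin I_p}C_i
\qquad\text{and}\qquad
D_Q|_{\rho_q}\equiv\bigwedge_{M_i\in Q,\ i\notin I_q}C_i .
\end{equation}
Every $C_i$ with $i\notin I_p\cup I_q$ occurs in one of these conjunctions, so
\[
\phi\;\equiv\;D_P|_{\rho_p}\land D_Q|_{\rho_q}\land\bigwedge_{i\in I_p\cup I_q}C_i .
\]
The last conjunct mentions at most $2k^2\Delta$ variables, and Lemma~\ref{lem:basic} gives the bound.
\end{proof}

The bounds $k$ and $\Delta$ enter only in the last sentence. They can be dropped by taking copies.

\begin{corollary}
Let $\phi$ be any nonempty satisfiable CNF, and let $\phi^*$ be the conjunction of three copies of $\phi$ on disjoint variables. If $\Z(\phi^*)$ has a $\class(\land,r)$-refutation of size $t$, then $\phi$ has a $\class$-representation of size $O(t^2)$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:restr} to $\phi^*$. The set $I_p\cup I_q$ meets at most two copies, so $D_P|_{\rho_p}\land D_Q|_{\rho_q}$ computes a subset of $\phi^*$ that includes a whole copy. Restrict the other two copies to models of $\phi$.
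\end{proof}

\section{OBDD($\land,r$) does not p-simulate SDD($\land$)}

\begin{theorem}\label{thm:sep}
There are unsatisfiable $n$-variable CNFs $\phi_n$ of size $O(n^2)$ that have \textup{SDD}$(\land)$-refutations, and hence \textup{d-SDNNF}$(\land)$-refutations, of size $n^{O(1)}$, whereas all their \textup{OBDD}$(\land,r)$-refutations have size $2^{\Omega(n/\log n)}$.
\end{theorem}

Let $\Gamma$ be a decision tree for a function $f$ over $X$. Let $L_0$ and $L_1$ be its sets of $0$-leaves and $1$-leaves, and assume $|L_0|\ge2$. Take a disjoint copy $X'$ of $X$, write $\tau'$ for the copy of a term $\tau$, and let $u$ be a new variable. We define $\Psi_\Gamma=A\cup B\cup A'\cup B'$, where
\begin{align*}
A&=\{\neg\tau\mid\tau\in L_0\}, & B&=\{\neg\tau\lor u\mid\tau\in L_1\},\\
A'&=\{\neg\tau'\mid\tau\in L_0\}, & B'&=\{\neg\tau'\lor\neg u\mid\tau\in L_1\}.
\end{align*}
These sets express $f(X)$, $f(X)\to u$, $f(X')$, and $f(X')\to\neg u$. So $\Psi_\Gamma$ is unsatisfiable.

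\begin{lemma}\label{lem:lower}
If $\Psi_\Gamma$ has an \textup{OBDD}$(\land,r)$-refutation of size $t$, then $f$ has an OBDD of size $O(t^2)$.
\end{lemma}

\begin{proof}
Take $A$ and $A'$ as targets. An incomplete $P$ misses some $\neg\sigma\in A$ and some $\neg\tau'\in A'$. Let $\rho_P$ set $u=1$ and assign $X'$ so that $\tau'$ is true. Then $\rho_P$ satisfies $B$. It falsifies all other leaves of the second copy, so it also satisfies $(A'\cup B')\setminus\{\neg\tau'\}$. Therefore
\[
P|_{\rho_P}\equiv P\cap A .
\]
Any model of $\sigma$ satisfies $P\cap A$. Thus $P$ is satisfiable, and Lemma~\ref{lem:first} provides lines $D_P,D_Q$ with the same order. By the symmetry that swaps $X$ with $X'$ and negates $u$, we may assume $A\subseteq P\cup Q$. Then $D_P|_{\rho_P}\land D_Q|_{\rho_Q}\equiv A\equiv f$, and Lemma~\ref{lem:basic} gives the bound.
\end{proof}

For the upper bound, we show that \emph{every} subset of $\Psi_\Gamma$ has a small SDD.

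\begin{lemma}\label{lem:upper}
If $\Gamma$ has $s$ leaves and depth $d$, then $\Psi_\Gamma$ has an \textup{SDD}$(\land)$-refutation of size $O(s^3d)$.
\end{lemma}

\begin{proof}
Take a vtree whose root has the leaf $u$ on the right and a right-linear vtree over $X\cup X'$ on the left. Consider the $s^2$ terms $\sigma\land\tau'$, where $\sigma$ and $\tau$ are leaves of $\Gamma$. They are satisfiable, and every assignment satisfies exactly one of them. Each has an SDD of size $O(d)$ respecting the left subtree: write a term as $\lambda\land R$, where $\lambda$ is its leftmost literal in the vtree, and use $\{(\lambda,R),(\neg\lambda,\bot)\}$ recursively.

The term $\sigma\land\tau'$ determines the truth value of every leaf in both copies. On its models, any $P\subseteq\Psi_\Gamma$ therefore agrees with a function of $u$ alone, that is, with some $G_{\sigma,\tau}\in\{\top,\bot,u,\neg u\}$. The pairs $(\sigma\land\tau',G_{\sigma,\tau})$ form an SDD for $P$ of size $O(s^2d)$. Now introduce the $2s$ clauses and join them one at a time.
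\end{proof}

It remains to choose a small decision tree whose function has no small OBDD. Let $N=2^h$ with $h\ge2$, and let $b$ be the largest power of two with $bh\le N$. Then $b\ge2$ and $b>N/(2h)$. The \emph{indirect storage access function} $\ISA_N$ has $\log b$ selector bits and $N$ data bits $x_0,\dots,x_{N-1}$. The first $bh$ data bits are divided into $b$ blocks of length $h$. The selector names a block, the content of this block is read as a number $a\in\{0,\dots,N-1\}$, and the output is $x_a$.

\begin{lemma}[\cite{BHR}]\label{lem:isa}
Every OBDD for $\ISA_N$ has at least $2^{b-1}$ nodes.
\end{lemma}

\begin{proof}
Let $S$ consist of the first $b-1$ data bits in the order. Some block is disjoint from $S$. Fix the selector to this block; the restricted OBDD is no larger and reads $S$ first. If two assignments to $S$ differ in $x_a$, then any common extension that writes $a$ into the block gives them different outputs. So the $2^{b-1}$ assignments to $S$ lead to distinct nodes.
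\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\Gamma$ compute $\ISA_N$ by querying the selector, then the selected block, and then $x_a$ unless it is already known. This tree has $s\le2bN$ leaves and depth $d\le2h+1$, and it has a $0$-leaf for each value of the selector. Let $\phi_n=\Psi_\Gamma$. This formula has $n=2(N+\log b)+1=\Theta(N)$ variables and size $O(sd)=O(n^2)$. Other values of $n$ are reached by adding unused variables.

By Lemma~\ref{lem:upper}, $\phi_n$ has an SDD$(\land)$-refutation of size $O(n^6)$. By Lemmas~\ref{lem:lower} and~\ref{lem:isa}, every OBDD$(\land,r)$-refutation has size $\Omega(2^{b/2})=2^{\Omega(n/\log n)}$.
\end{proof}

\section{Conclusion}

The lifting theorem and the separation of SDD$(\land)$ from OBDD$(\land,r)$ both follow from inspecting the first complete line of a refutation. We have not revisited the further separations in \cite{BM}, which compare different sets of rules. Where their proofs use lifting, Theorem~\ref{thm:lift} can be substituted.

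Our separating formulas have clauses of logarithmic width, while those of \cite{BM} have constant width. It would be interesting to have an equally simple exponential separation for constant width. Moreover, $\Psi_\Gamma$ is easy for resolution, which derives $u$ and $\neg u$ by following the two trees. Our argument therefore does not address the question from \cite{BM} of whether OBDD proofs with weakening p-simulate SDD$(\land)$.

\end{document}
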